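\documentclass[10pt,a4paper,leqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={16cm,21cm},centering]{geometry}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\IM}{Im}
\renewcommand{\Im}{\IM}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ai}{Ai}
\renewcommand{\labelenumi}{(\Alph{enumi})}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
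\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\begin{center}
\LARGE\bfseries
Global regularity\\ of twisted differential operators of arbitrary order
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We characterize the globally regular twisted differential operators of every order on $\R^2$, extending the second order theory of Buzano and Oliaro. First we show that, in any dimension, a twisted operator is globally regular exactly when its source is globally regular and one-to-one. Then we give an algebraic necessary and sufficient condition for the global regularity of an arbitrary ordinary differential operator with polynomial coefficients, and express injectivity by a Wronskian. Up to order $5$ the algebraic condition coincides with the condition of Nicola and Rodino on the roots of the Weyl symbol, and no separation of the roots is needed. In order $6$ their condition is neither necessary nor sufficient. We also obtain closed form criteria for all elliptic sources of order $3$, and we correct the known criterion in order $2$.
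\end{abstract}

\section{Introduction}

The subject of this paper is the property
\begin{equation}\label{eq:reg}
u\in\cS'(\R^n),\quad Au\in\cS(\R^n)\quad\implies\quad u\in\cS(\R^n),
\end{equation}
called global regularity, for differential operators $A$ with polynomial coefficients. Shubin's hypo-ellipticity \cite[\S25]{Shubin} is sufficient for \eqref{eq:reg}. It is not necessary, as the twisted Laplacian $(D_x+y/2)^2+(D_y-x/2)^2$ shows \cite{Wong}. This operator belongs to the family of twisted operators
\begin{equation}\label{eq:plane}
A=\sum_{j+k\le m}a_{kj}X^jY^k,\qquad X=\beta x-\alpha D_y,\quad Y=\delta y-\gamma D_x,
\end{equation}
where $a_{kj}\in\C$ and $\alpha,\beta,\gamma,\delta$ are real with $\alpha\delta-\beta\gamma=1$. The \emph{source} of \eqref{eq:plane} is the ordinary differential operator $\tilde A=\sum a_{kj}x^jD^k$.

Buzano and Oliaro proved in \cite{BO1} that, if $\tilde A$ is hypo-elliptic, then $A$ is globally regular if and only if $\tilde A$ is one-to-one. In \cite{BO2} they removed hypo-ellipticity for $m=2$. They showed that $A$ is then globally regular if and only if $\tilde A$ is globally regular and one-to-one, and they stated a criterion in terms of the roots of the Weyl symbol of $\tilde A$ \cite[Theorems 14 and 17]{BO2}. Their method has been carried over to ultradifferentiable classes in \cite{BJO,MO}. For ordinary differential operators, the most general result we know is that of Nicola and Rodino \cite[Theorem 1.2]{NR}. It says that, \emph{if the roots $\xi_j(x)$ of the Weyl symbol are asymptotically separated}, global regularity is equivalent to
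\begin{equation}\label{eq:NR}
\lim_{\abs x\to\infty}\abs{x\Im\xi_j(x)}=\infty,\qquad j=1,\dots,m.
\end{equation}
The introduction of \cite{BO2} leaves open the extension to higher dimension, the extension to order $m>2$, and the characterization of globally regular ordinary differential operators of order $m>2$. We address all three.

Theorem \ref{thm:source} shows that, in every dimension and order, a twisted operator is globally regular if and only if its source is globally regular and one-to-one. To an ordinary differential operator of order $m$ we then attach $m$ \emph{frequencies} at each end of the real line. These are finite sums of fractional powers of $x$, obtained algebraically from the coefficients. By Theorem \ref{thm:ode}, the operator is globally regular if and only if no frequency is real. By Theorem \ref{thm:main}, the operator \eqref{eq:plane} is globally regular if and only if no frequency is real and the Wronskian of the decaying solutions does not vanish identically.

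It is natural to ask whether the frequencies can be replaced by the roots of the Weyl symbol. Theorem \ref{thm:weyl} gives the exact threshold: this is always possible for $m\le5$, and not for $m=6$. For instance, with $H=D^2-x$, the operator $H^3+\ii H$ satisfies \eqref{eq:NR} and is not globally regular, while $H^3+\ii H+\frac12$ violates \eqref{eq:NR} and is globally regular. The same theorem weakens the separation hypothesis of \cite{NR} in every order. Finally, Theorem \ref{thm:elliptic} extends the arithmetic condition of \cite[Theorem 17]{BO2} to a class of sources of any order, and Corollary \ref{cor:two} corrects two cases of that statement.

Up to a constant factor, the frequencies are the derivatives of the classical determining factors at infinity. The idea of deciding regularity from determining factors goes back to Kannai \cite{Kannai}, who treated local hypo-ellipticity at a zero of the leading coefficient; see also \cite{HK}. Theorem \ref{thm:ode} is a global counterpart of that work. Nicola and Rodino already use a factorization into first order operators under their separation hypothesis, and they mention asymptotic integration as another possible approach.

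Our results have two limits. First, we do not evaluate the Wronskian in general. For the source $D^4+x^4-z$ it vanishes exactly at the eigenvalues of $D^4+x^4$, so no elementary formula should be expected. Second, for sources in two or more variables we obtain the reduction of Theorem \ref{thm:source}, but no criterion on the symbol.

Sections \ref{sec:reg} and \ref{sec:twisted} contain the reduction to the source. The main results are stated and proved in Section \ref{sec:main}. The algebraic and asymptotic facts needed there are established, independently of those proofs, in Sections \ref{sec:freq} and \ref{sec:asymp}.

\smallskip
We use the following notation. We set $D=-\ii\partial$ and $\Z_+=\{0,1,2,\dots\}$. The \emph{order} of an operator $P$ with polynomial coefficients is the total degree of its symbol in $(x,\xi)$. We write $P'$ for its transpose, $P^*$ for its formal adjoint, and $\ker P$ for its kernel in $\cS'$. The operator $\sum a_k(x)D^k$ has standard symbol $a=\sum a_k(x)\xi^k$ and Weyl symbol $\exp(\frac\ii2\partial_x\partial_\xi)a$. The operator with Weyl symbol $p$ is $p^w$. By \cite[Theorem 18.5.9]{Hormander}, every linear symplectic map $\chi$ of $\R^{2n}$ has a \emph{metaplectic} operator $U$. It is unitary on $L^2$, is an automorphism of $\cS$ and of $\cS'$, and satisfies
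\begin{equation}\label{eq:meta}
U^{-1}p^wU=(p\circ\chi)^w.
\end{equation}

\section{Globally regular operators}\label{sec:reg}

In this section $P$ is a differential operator with polynomial coefficients on $\R^n$. Let $h_j$, $j\in\Z_+^n$, be the Hermite functions, and put
\[
\norm v_s^2=\sum_j(1+\abs j)^{2s}\abs{\langle v,h_j\rangle}^2,\qquad s\in\Z_+.
\]
A temperate distribution is in $\cS$ if and only if all these norms are finite, and they define the topology of $\cS$. Moreover $\norm\cdot_0$ is the $L^2$ norm, and sets bounded for $\norm\cdot_1$ are relatively compact in $L^2$. We begin with an open mapping argument of a kind which is standard for hypo-elliptic operators.

\begin{lemma}\label{lem:apriori}
Let $P$ be globally regular with $\ker P=0$. For every $s$ there are $t$ and $C$ such that
\begin{equation}\label{eq:apriori}
\norm v_s\le C\norm{Pv}_t,\qquad v\in\cS(\R^n).
\end{equation}
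\end{lemma}
\begin{proof}
The norms $\norm v_0+\norm{Pv}_t$, $t\in\Z_+$, define a metrizable topology on $\cS$ which is weaker than the usual one. It is complete. Indeed, a Cauchy sequence converges in $L^2$ to some $v$, its image converges in $\cS$ to $Pv$, and $v\in\cS$ by global regularity. By the Open Mapping Theorem the two topologies agree. So for every $s$ there are $t$ and $C$ with
\[
\norm v_s\le C(\norm v_0+\norm{Pv}_t).
\]
It remains to prove \eqref{eq:apriori} for $s=0$. If it fails, there are $v_l\in\cS$ with $\norm{v_l}_0=1$ and $\norm{Pv_l}_l\le1/l$. The last estimate shows that $\norm{v_l}_1$ is bounded, so a subsequence converges in $L^2$. Its limit has norm $1$ and lies in $\ker P$, a contradiction.
\end{proof}

For $N>n$ let $P\otimes I$ be the operator on $\R^N$ which acts as $P$ in the first $n$ variables. The next result is proved in \cite[Section 2]{BO1}, for $n=1$ and $N=2$, under additional assumptions on the range of $P$ and on the kernel of its adjoint.

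\begin{theorem}\label{thm:tensor}
$P\otimes I$ is globally regular if and only if $P$ is globally regular and $\ker P=0$.
\end{theorem}
\begin{proof}
Let $P\otimes I$ be globally regular and $v\in\cS'(\R^n)$. If $Pv\in\cS$, then $v\otimes h_0\in\cS$, so $v\in\cS$. If $Pv=0$, then $v\otimes1\in\cS$, so $v=0$.

Conversely, let $u\in\cS'(\R^N)$ and $f=(P\otimes I)u\in\cS(\R^N)$. For $k\in\Z_+^{N-n}$ define $u_k\in\cS'(\R^n)$ by $\langle u_k,\phi\rangle=\langle u,\phi\otimes h_k\rangle$, and define $f_k\in\cS(\R^n)$ in the same way. Then $Pu_k=f_k$, so $u_k\in\cS(\R^n)$. By \eqref{eq:apriori}, for every $s$,
\[
\norm u_s^2\le\sum_k(1+\abs k)^{2s}\norm{u_k}_s^2
\le C^2\sum_k(1+\abs k)^{2s}\norm{f_k}_t^2\le C^2\norm f_{s+t}^2<\infty.\qedhere
\]
\end{proof}

\section{Twisted differential operators}\label{sec:twisted}

\begin{definition}
Let $N>n\ge1$. Let $X_1,\dots,X_n,Y_1,\dots,Y_n$ be real linear combinations of the operators $x_1,\dots,x_N,D_1,\dots,D_N$ on $\R^N$, such that
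\[
[X_p,X_q]=[Y_p,Y_q]=0,\qquad [X_p,Y_q]=\ii\delta_{pq}.
\]
A \emph{twisted operator of rank $n$} and its \emph{source} are the operators
\[
A=\sum_{\abs j+\abs k\le m}a_{kj}X^jY^k\quad\text{on $\R^N$},\qquad
\tilde A=\sum_{\abs j+\abs k\le m}a_{kj}x^jD^k\quad\text{on $\R^n$},
\]
where $j,k\in\Z_+^n$ and $a_{kj}\in\C$.
\end{definition}

In \eqref{eq:plane} we have $[X,Y]=\ii(\alpha\delta-\beta\gamma)=\ii$. Thus the operators of \cite{BO2} are twisted of rank $1$, and the assumption $\beta\delta\ne0$ made there is not needed. The twisted Laplacian on $\R^{2n}$ has rank $n$.

\begin{theorem}\label{thm:source}
A twisted operator $A$, of any rank and order, is globally regular if and only if $\tilde A$ is globally regular and $\ker\tilde A=0$.
\end{theorem}
\begin{proof}
The symbols of $X_p,Y_p$ are real linear forms on $\R^{2N}$ with the same Poisson brackets as $x_p,\xi_p$. Adding a symplectic basis of their symplectic orthogonal, we obtain a system of linear symplectic coordinates. By \eqref{eq:meta} there is a metaplectic $U$ with $U^{-1}X_pU=x_p$ and $U^{-1}Y_pU=D_p$. Hence $U^{-1}AU=\tilde A\otimes I$, and Theorem \ref{thm:tensor} applies.
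\end{proof}

\begin{remark}
In rank $1$ one may replace the global regularity of $\tilde A$ by that of $\tilde A'$; see Theorem \ref{thm:main}. This is false in rank $n\ge2$. The operator $D+\ii x$ is elliptic in Shubin's sense and one-to-one on $\cS'(\R)$. So $\tilde A=D_1+\ii x_1$ is one-to-one on $\cS'(\R^n)$, and it is globally regular by Theorem \ref{thm:tensor}. Yet $\tilde A'$ annihilates $\ee^{-x_1^2/2}\notin\cS(\R^n)$.
\end{remark}

\section{Global regularity of twisted operators of arbitrary order}\label{sec:main}

\subsection{Statement of the results}\label{sub:statement}

From now on $A$ is a twisted operator of rank $1$ and order $m\ge1$. We call an operator \emph{normalized} if it has the form
\begin{equation}\label{eq:B}
B=\sum_{k=0}^m\beta_k(x)D^k,\qquad \beta_m=1,\quad\beta_k\in\C[x],\quad\deg\beta_k\le m-k.
\end{equation}
Let $a$ be the Weyl symbol of $\tilde A$. The coefficient of $\xi^m$ in $a(x+t\xi,\xi)$ is nonzero for all but finitely many real $t$. By \eqref{eq:meta} there are then a metaplectic $U$ and a constant $c\ne0$ such that $B=cU^{-1}\tilde AU$ is normalized. We fix any such $B$. Since $\tilde A$ is arbitrary, results on normalized operators cover all non-constant ordinary differential operators with polynomial coefficients, including those whose leading coefficient has real zeros.

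Let $b$ be the Weyl symbol of $B$, and let $\prod_{j=1}^m(\xi-\lambda_jx)$ be its homogeneous part of degree $m$. The roots $\xi_j(x)$ in \eqref{eq:NR} are those of $b(x,\cdot)$. To treat both ends of the line, put
\[
b_+=b,\qquad b_-(x,\xi)=(-1)^mb(-x,-\xi),\qquad B_\pm=b_\pm^w.
\]
Thus $B_-$ is normalized, and up to sign it is obtained from $B$ by the reflection $x\mapsto-x$.

Let $K$ be the field of formal Puiseux series $\theta=\sum_{k\le k_0}c_kx^{k/p}$, with $c_k\in\C$ and $p\ge1$ depending on $\theta$. The largest exponent occurring in $\theta$ is $\deg\theta$, with $\deg0=-\infty$. The sum of the terms of $\theta$ with exponent $>-1$ is $[\theta]$. Let $\cP$ be the set of finite sums $\sum c_rx^r$ with rational exponents $-1<r\le1$. We also regard them as functions of $x>0$. For $\eta\in\cP$ let $\tau_\eta$ be the automorphism of $K[D]$ which fixes $K$ and sends $D$ to $D+\eta$.

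Every monic operator in $K[D]$ is a product of monic first order factors. This is the classical formal factorization theorem; it follows by repeated use of \cite[Theorem 3.1]{PS}. So we may write
\begin{equation}\label{eq:fact}
B=(D-\theta_m)\cdots(D-\theta_1),\qquad\theta_j\in K.
\end{equation}

\begin{definition}
The \emph{frequencies} of $B$ at $+\infty$ are $[\theta_1],\dots,[\theta_m]$. The frequencies of $B$ at $-\infty$ are those of $B_-$ at $+\infty$. An element $\eta\in\cP$ is \emph{real} if all its coefficients are real. Otherwise $x\Im\eta(x)$ tends to $+\infty$ or to $-\infty$ as $x\to+\infty$, and $\eta$ is called \emph{recessive} or \emph{dominant}, respectively. We denote by $d_\pm$ the number of recessive frequencies at $\pm\infty$, counted with multiplicity.
\end{definition}

Proposition \ref{pro:freq} shows that the frequencies belong to $\cP$ and do not depend on the factorization. Condition (E) below makes no reference to a factorization.

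\begin{theorem}\label{thm:ode}
For a normalized operator $B$ of any order $m$, these five conditions are equivalent.
\begin{enumerate}
\item $B$ is globally regular.
\item $B'$ is globally regular.
\item $\ker B\subset\cS(\R)$ and $\ker B'\subset\cS(\R)$.
\item $B$ has no real frequency at $+\infty$ or at $-\infty$.
\item For both signs, every $1\le p\le m$, and every $\eta=\sum_{-p<k\le p}c_kx^{k/p}$ with real $c_k$, the coefficients of $\tau_\eta B_\pm=\sum_kg_k(x)D^k$ satisfy
\[
\deg g_k<\deg g_0+k,\qquad k=1,\dots,m.
\]
\end{enumerate}
The globally regular operators form a real semi-algebraic subset of the space of operators \eqref{eq:B}.
\end{theorem}

The classical solutions of $Bu=0$ are entire functions. By Proposition \ref{pro:solutions}, those which decrease rapidly at $\pm\infty$, with all their derivatives, form a space $\mathcal R_\pm$ of dimension $d_\pm$. Choose a basis of $\mathcal R_+$ and a basis of $\mathcal R_-$. Let $\cW$ be the Wronskian of these $d_++d_-$ functions, with $\cW=1$ if there are none.

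\begin{theorem}\label{thm:main}
For a twisted operator $A$ of rank $1$ and any order $m$, these five conditions are equivalent.
\begin{enumerate}
\item $A$ is globally regular.
\item $\tilde A$ is one-to-one and globally regular.
\item $\tilde A$ is one-to-one and $\tilde A'$ is globally regular.
\item $\tilde A$ is one-to-one and $\ker\tilde A'\subset\cS(\R)$.
\item $B$ has no real frequency at $+\infty$ or at $-\infty$, and $\cW\not\equiv0$.
\end{enumerate}
The requirement $\cW\not\equiv0$ always holds if $d_+d_-=0$, and never holds if $d_++d_->m$.
\end{theorem}

Next we compare the frequencies with the Weyl symbol. By Puiseux's theorem, $b_\pm=\prod_j(\xi-\xi_j^\pm)$, where the $\xi_j^\pm\in K$ have degree at most $1$ and converge for large $x>0$. If $\eta\in\cP$ is not affine, let $r(\eta)$ be the largest non-integer exponent occurring in it.

\begin{definition}
An element $\eta\in\cP$ is \emph{critical} for $b_\pm$ if it is not affine and $\deg(\xi_j^\pm-\eta)<r(\eta)$ for at least three indices $j$.
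\end{definition}

\begin{theorem}\label{thm:weyl}\leavevmode
\begin{enumerate}
\item Let $m\le5$. The frequencies of $B$ at $\pm\infty$ are $[\xi_1^\pm],\dots,[\xi_m^\pm]$, and $d_\pm$ is the number of roots with $x\Im\xi_j(x)\to+\infty$ as $x\to\pm\infty$. The operator $B$ is globally regular if and only if \eqref{eq:NR} holds. The operator $A$ is globally regular if and only if \eqref{eq:NR} holds and $\cW\not\equiv0$.
\item The last two assertions hold for every $m$, provided no real $\eta$ is critical for $b_+$ or $b_-$.
\item For $m=6$, condition \eqref{eq:NR} may hold although neither $B$ nor $A$ is globally regular. It may also fail although both are globally regular.
\end{enumerate}
\end{theorem}

\begin{remark}
The separation hypothesis of \cite{NR} requires, in particular, that $\abs{\xi_j-\xi_k}\gtrsim\abs{\xi_j-\lambda_jx}$ whenever $j\ne k$ and $\lambda_j=\lambda_k\in\R$. For real non-affine $\eta$ it allows at most \emph{one} index with $\deg(\xi_j^\pm-\eta)<r(\eta)$. Hence (B) contains \cite[Theorem 1.2]{NR}.

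For an example which does not satisfy that hypothesis, take
\[
A=\bigl((Y+\ii)^2-X\bigr)^2+c_1Y+c_0,\qquad b=\bigl((\xi+\ii)^2-x\bigr)^2+c_1\xi+c_0.
\]
The roots are $\pm x^{1/2}-\ii+\cO(x^{-1/4})$ as $x\to+\infty$, and $\pm\ii\abs x^{1/2}+\cO(1)$ as $x\to-\infty$. So \eqref{eq:NR} holds and $d_+=0$. Therefore $A$ is globally regular for all $c_0,c_1\in\C$.
\end{remark}

In the following cases the Wronskian can be eliminated. They include all elliptic sources of order $m\le3$.

\begin{theorem}\label{thm:elliptic}
Assume that no $\lambda_j$ is real, and that exactly $s$ of them, counted with multiplicity, have positive imaginary part.
\begin{enumerate}
\item If $s=0$, then $A$ is globally regular. If $s>m/2$, it is not.
\item Let $s=1$ and $\Im\lambda_1>0$. Write the corresponding root of $b$ as $\xi_1(x)=\lambda_1x+\mu+\kappa x^{-1}+\cO(x^{-2})$, and set
\[
G(x)=\ee^{\ii(\lambda_1x^2/2+\mu x)},\qquad\nu=\ii\kappa-\frac{m-1}2.
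\]
Then $A$ fails to be globally regular if and only if $\nu\in\Z_+$ and the polynomials $G^{-1}B(x^lG)$, $0\le l\le\nu$, are linearly dependent. For $m\le2$ the dependence follows from $\nu\in\Z_+$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:two}
Let $m=2$. Then $A$ is globally regular if and only if \eqref{eq:NR} holds, $d_++d_-\le2$, and, in case the $\lambda_j$ can be numbered so that $\Im\lambda_1>0>\Im\lambda_2$, also $\nu\notin\Z_+$.
\end{corollary}

\begin{remark}
In the last case $2\nu+1$ is the number $\lambda$ of \cite{BO2}. The restriction $d_++d_-\le2$ is missing from the second and third alternatives of \cite[Theorem 17]{BO2}, as stated in the arXiv version. The Weyl symbol $(\xi-\ii)(\xi-\ii x)$ satisfies the second alternative, with $\Xi_+=\ii x$, $\Xi_-=\ii$ and $\lambda=0$ in the notation of that paper. But it has $d_+=2$ and $d_-=1$. The operator $(D+\ii)^2+x$ satisfies the third alternative, with $\Xi_\pm=-\ii\pm\ii x^{1/2}$. But it annihilates the Schwartz function $\ee^x\Ai(x)$. In both cases $A$ is not globally regular.
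\end{remark}

\subsection{Proof of Theorems \ref{thm:ode} and \ref{thm:main}}

Complex conjugation intertwines the transpose and the formal adjoint, so we may replace transposes by adjoints in both statements.

\begin{proof}[Proof of Theorem \ref{thm:ode}]
(D)$\implies$(A). Let $u\in\cS'$ and $Bu\in\cS$. Since $\beta_m=1$, $u$ is smooth. By Proposition \ref{pro:solutions}, near $+\infty$ it is the sum of a rapidly decreasing function and a temperate solution of the homogeneous equation. As there is no real frequency, this solution is rapidly decreasing too. The same argument for $B_-$ applies at $-\infty$. So $u\in\cS$.

(A)$\implies$(D). Suppose there is a real frequency, say at $+\infty$. Proposition \ref{pro:solutions} gives a solution $u$ which is temperate but not rapidly decreasing there. Let $\psi$ be smooth, equal to $0$ for $x\le2$ and to $1$ for $x\ge3$. Then $\psi u\in\cS'\setminus\cS$, while $B(\psi u)$ is smooth with compact support.

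(B)$\iff$(D). Apply what we have just proved to $B^*$, and use Proposition \ref{pro:freq}(C).

(C)$\iff$(D). Condition (D) implies (A) and (B), hence (C). The converse follows from Proposition \ref{pro:index}. (The equivalence of (C) with the conjunction of (A) and (B) is also \cite[Proposition 12]{BO2}.)

(D)$\iff$(E). By Proposition \ref{pro:freq}(B), the inequalities in (E) say that $\eta$ is not a frequency. By Proposition \ref{pro:freq}(D), every real frequency has the form considered in (E).

Finally, fix $p$ and a sign. Each $g_k$ is a linear combination of a fixed finite set of powers of $x$, with coefficients which are polynomials in the coefficients of $\eta$ and of $B$. So the inequalities in (E) are a Boolean combination of polynomial equations in these coefficients. The Tarski--Seidenberg Theorem eliminates the quantifier on $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
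The equivalence of (A) and (B) is Theorem \ref{thm:source}. Since $B=cU^{-1}\tilde AU$ and $B^*=\bar cU^{-1}\tilde A^*U$, we may replace $\tilde A$ by $B$ in (B), (C) and (D). By Theorem \ref{thm:ode}, each of these conditions says that $\ker B=0$ and no frequency is real.

When no frequency is real, $\ker B=\mathcal R_+\cap\mathcal R_-$. This space is zero exactly when the two chosen bases together are linearly independent. For analytic functions, linear independence means $\cW\not\equiv0$. The last assertion follows because the space of all solutions has dimension $m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weyl}}

The roots of $b_-(x,\cdot)$ are the numbers $-\xi_j(-x)$. Also $x\Im\xi_j^\pm(x)=x\Im[\xi_j^\pm](x)+\cO(1)$ as $x\to+\infty$. So \eqref{eq:NR} says that none of the $[\xi_j^\pm]$ is real. Likewise, the recessive $[\xi_j^\pm]$ correspond to the roots with $x\Im\xi_j(x)\to+\infty$ at $\pm\infty$. Parts (A) and (B) now follow from Proposition \ref{pro:compare}, Lemma \ref{lem:six}, and Theorems \ref{thm:ode} and \ref{thm:main}.

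For (C), let $H=D^2-x$ and $h=\xi^2-x$. The Fourier transform turns $H$ into $D+x^2=\ee^{-\ii x^3/3}D\,\ee^{\ii x^3/3}$. Hence, for every polynomial $f$, an automorphism of $\cS'$ which preserves $\cS$ in both directions conjugates $f(H)$ to $f(D)$. If $f$ has no real zero, $f(D)$ is bijective on $\cS$ and on $\cS'$. If $f(t_0)=0$ with $t_0\in\R$, it annihilates $\ee^{\ii t_0x}$. By Theorem \ref{thm:source}, both $f(H)$ and any twisted operator with source $f(H)$ are globally regular exactly when $f$ has no real zero.

The Weyl symbol of $Hg^w$ is
\[
\Bigl(\xi-\frac\ii2\partial_x\Bigr)^2g-\Bigl(x+\frac\ii2\partial_\xi\Bigr)g
=hg-\ii\Bigl(\xi\partial_x+\frac12\partial_\xi\Bigr)g-\frac14\partial_x^2g.
\]
The middle term vanishes when $g$ is a function of $h$. So $H^2$ has Weyl symbol $h^2$, and $H^3$ has Weyl symbol $h^3-\frac12$. We also note that $t^3+\ii t\pm\frac12$ has no real zero, as one sees from the imaginary part.

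The operator $B=H^3+\ii H$ is normalized of order $6$, and $t^3+\ii t$ vanishes at $0$. So neither $B$ nor $A$ is globally regular. The Weyl symbol is $h^3+\ii h-\frac12$, with roots $\pm(x+t_k)^{1/2}$, where $t_1,t_2,t_3\notin\R$. Their imaginary parts have exact size $x^{-1/2}$ at $+\infty$ and $\abs x^{1/2}$ at $-\infty$. Thus \eqref{eq:NR} holds.

For $B=H^3+\ii H+\frac12$, both $B$ and $A$ are globally regular. The Weyl symbol $h^3+\ii h$ has the real root $x^{1/2}$ for $x>0$. Thus \eqref{eq:NR} fails.\qed

\subsection{Proof of Theorem \ref{thm:elliptic} and Corollary \ref{cor:two}}

If $\lambda_j$ is simple, then $\xi_j(x)/x$ is holomorphic in $1/x$ near $0$, by the Implicit Function Theorem applied to $x^{-m}b(x,x\lambda)$. In particular $\xi_j$ has the same expansion at both ends.

We shall use Hardy's theorem \cite{Hardy}: if $u$ and $\hat u(\xi)=(2\pi)^{-1/2}\int\ee^{-\ii x\xi}u(x)\dd x$ are both $\cO((1+\abs x)^M\ee^{-x^2/2})$ for some $M$, then $u$ is a polynomial times $\ee^{-x^2/2}$.

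\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
The symbols $b_+$ and $b_-$ have the same part of degree $m$. By Proposition \ref{pro:freq}(A), no frequency is real and $d_+=d_-=s$. So (A) follows from Theorem \ref{thm:main}. Moreover $\ker B\subset\cS$, and for (B) we must decide when $\ker B\ne0$.

First we show that every $u\in\ker B$ is a polynomial times $G$. A substitution $x\mapsto c_1x+c_2$, with $c_1>0$ and $c_2\in\R$, replaces the roots by $c_1\xi_j(c_1x+c_2)$. Multiplication of $u$ by $\ee^{\ii(c_3x^2/2+c_4x)}$, with $c_3,c_4\in\R$, adds $c_3x+c_4$ to them. These operations preserve the hypothesis and the assertion, so we may assume $\lambda_1=\ii$ and $\mu=0$. By Proposition \ref{pro:compare}, the affine function $\ii x$ is then a frequency at both ends, and it is the only recessive one. Proposition \ref{pro:solutions} gives
\[
u(x)=\cO\bigl((1+\abs x)^M\ee^{-x^2/2}\bigr).
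\]
The function $\hat u$ is annihilated by the normalized operator with Weyl symbol $b(-\xi,x)/(\lambda_1\cdots\lambda_m)$. Here $\lambda_j$ is replaced by $-1/\lambda_j$, which lies in the same half-plane. The conditions $\lambda_1=\ii$, $\mu=0$ say that the homogeneous parts of $b$ of degrees $m$ and $m-1$ vanish on the line $\C(1,\ii)$. This line is invariant under $(x,\xi)\mapsto(-\xi,x)$. So $\hat u$ satisfies the same bound as $u$, and Hardy's theorem proves the assertion.

We return to the original $B$ and look for polynomial solutions of $L=G^{-1}BG$. By Lemma \ref{lem:gauge}, the Weyl symbol of $L$ is the polynomial $g=b(x,\xi+\lambda_1x+\mu)$, of total degree $m$. Its roots are $\kappa x^{-1}+\cO(x^{-2})$ and $(\lambda_j-\lambda_1)x+\cO(1)$, $j\ge2$. Therefore, with $c=\prod_{j\ge2}(\lambda_1-\lambda_j)\ne0$,
\[
g=c\,(x^{m-1}\xi-\kappa x^{m-2})+\text{a combination of monomials $x^j\xi^k$ with $j-k<m-2$}.
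\]
The operator $(x^j\xi^k)^w$ maps $x^l$ to a multiple of $x^{l+j-k}$, and $(x^{m-1}\xi)^w=x^{m-1}D-\frac\ii2(m-1)x^{m-2}$. Hence
\[
Lx^l=-\ii c\,(l-\nu)\,x^{l+m-2}+\text{terms of lower degree}.
\]
So a nonzero polynomial annihilated by $L$ has degree $\nu$, which proves the criterion. If $\nu\in\Z_+$, the $\nu+1$ polynomials $Lx^l$, $0\le l\le\nu$, have degree at most $\nu+m-3$. They are therefore dependent when $m\le2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Necessity follows from Theorems \ref{thm:main}, \ref{thm:weyl} and \ref{thm:elliptic}. These theorems also give sufficiency if $d_+d_-=0$, or if no $\lambda_j$ is real. So assume that \eqref{eq:NR} holds, $d_+=d_-=1$ and $\lambda_1\in\R$. We must show that $u\in\cS$ and $Bu=0$ imply $u=0$.

Suppose $\lambda_2\notin\R$. Then $\xi_1=\lambda_1x+\mu+\cO(1/x)$ with $\Im\mu\ne0$, so $\xi_1$ contributes to exactly one of $d_\pm$. Since $\xi_2$ contributes to both or to neither, $d_+\ne d_-$. Hence $\lambda_2\in\R$. After multiplying $u$ by $\ee^{-\ii\lambda_1x^2/2}$, we may assume
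\[
B=D^2+c_1D+c_0+x(pD+q),\qquad p\in\R.
\]
If $p=q=0$, then clearly $u=0$. Otherwise it suffices to show that $w=(p\xi+q)\hat u\in\cS$ vanishes. It satisfies
\[
(p\xi+q)w'=\ii(\xi^2+c_1\xi+c_0)w.
\]

Let $p\ne0$ and $\xi_0=-q/p$. There are $\beta,\gamma\in\C$ such that, on each component of $\R\setminus\{\xi_0\}$, $w$ is a multiple of $\ee^{\ii\xi^2/(2p)+\beta\xi}(\xi-\xi_0)^\gamma$. This function cannot decrease rapidly in both directions, so $w=0$ on one component. If there is a second component, then $w$ vanishes to infinite order at $\xi_0\in\R$, so $w=0$ there too.

Let $p=0\ne q$. Then $w$ is a multiple of $\exp\bigl(\frac\ii q(\xi^3/3+c_1\xi^2/2+c_0\xi)\bigr)$. If $w\ne0$, decay in both directions forces $q\in\R$ and $\Im c_1\ne0$. The roots of $b$ are $-c_1/2\pm(-qx+c_1^2/4-c_0)^{1/2}$. Both imaginary parts tend to $-\Im c_1/2$ as $qx\to-\infty$. So one of $d_\pm$ is $0$ or $2$, a contradiction.
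\end{proof}

\section{Frequencies and roots of the Weyl symbol}\label{sec:freq}

In this section we work at $+\infty$ and write $\xi_j$ for $\xi_j^+$. Everything applies equally to $B_-$.

\subsection{Lemmas on the Newton polygon}

The facts in this subsection are classical; we prove them in the form we use. For $0\ne g=\sum g_k\xi^k\in K[\xi]$ and $s\ge-1$, put
\[
w_s(g)=\max_k(\deg g_k+ks),
\]
and let $k_s(g)$ be the largest $k$ at which the maximum is attained. The \emph{$s$-leading part} of $g$ is the sum of its monomials $cx^r\xi^k$ with $r+ks=w_s(g)$. The $s$-leading part of a product is the product of the $s$-leading parts.

\begin{lemma}\label{lem:newton}
Let $L=(D-\theta_m)\cdots(D-\theta_1)$ with $\theta_j\in K$. For $s>-1$, the standard symbol of $L$, the Weyl symbol of $L$, and $\prod(\xi-\theta_j)$ have the same $s$-leading part. If $g$ is any of the three, then
\begin{equation}\label{eq:count}
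k_s(g)=\#\{j:\deg\theta_j\le s\},\qquad s\ge-1.
\end{equation}
\end{lemma}
\begin{proof}
We have $w_s(\partial_xg)\le w_s(g)-1$ and $w_s(\partial_\xi g)\le w_s(g)-s$. The standard symbol of a composition is $\sum_l\partial_\xi^la_1\,D_x^la_2/l!$. Its $l$-th term has weight at most $w_s(a_1a_2)-l(1+s)$. So for $s>-1$ only $l=0$ contributes to the leading part. For the same reason $\exp(\frac\ii2\partial_x\partial_\xi)$ preserves leading parts. This proves the first assertion, and \eqref{eq:count} follows for $s>-1$. Both sides of \eqref{eq:count} are constant on some interval $[-1,-1+\epsilon)$, which gives the case $s=-1$.
\end{proof}

Let $\omega$ be the automorphism of $K$ defined by $\omega(\sum c_rx^r)=\sum c_r\ee^{2\pi\ii r}x^r$. It preserves degrees, commutes with $\partial_x$, and fixes polynomials.

\begin{proposition}\label{pro:freq}
Let $B$ be normalized and factored as in \eqref{eq:fact}.
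\begin{enumerate}
\item After renumbering the $\lambda_j$, we have $\deg(\theta_j-\lambda_jx)<1$. In particular $[\theta_j]\in\cP$.
\item An element $\eta\in\cP$ occurs exactly $k_{-1}(g)$ times among the $[\theta_j]$, where $g$ is either the standard or the Weyl symbol of $\tau_\eta B$. In particular the frequencies do not depend on the factorization.
\item The frequencies of $B^*$ are the complex conjugates of those of $B$.
\item Each frequency is a combination of integer powers of $x^{1/p}$, for some $p\le m$.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemma \ref{lem:newton} with $s=1$ shows that all $\deg\theta_j\le1$, and that the $1$-leading part of $\prod(\xi-\theta_j)$ is $\prod(\xi-\lambda_jx)$. This is (A). For (B), apply \eqref{eq:count} with $s=-1$ to $\tau_\eta B$, whose factors are $D-(\theta_j-\eta)$. Part (C) follows from $B^*=(D-\bar\theta_1)\cdots(D-\bar\theta_m)$.

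Applying $\omega$ to \eqref{eq:fact} gives another factorization of $B$, so $\omega$ permutes the frequencies. If $p$ is the least common denominator of the exponents of a frequency, its orbit has $p$ elements. Hence $p\le m$.
\end{proof}

\subsection{Comparison with the roots}

\begin{lemma}\label{lem:gauge}
For $\eta\in\cP$, the Weyl symbol of $\tau_\eta B$ is
\begin{equation}\label{eq:gauge}
\exp\Bigl(\sum_{l\ge1}\frac{(-1)^l\eta^{(2l)}(x)}{4^l(2l+1)!}\,\partial_\xi^{2l+1}\Bigr)\,b(x,\xi+\eta(x)).
\end{equation}
Only finitely many terms are nonzero, because $b$ is a polynomial in $\xi$.
\end{lemma}
\begin{proof}
Write $b=\sum b_k(x)\xi^k$, so that $Bu(x)=\sum_kD_t^k\bigl[b_k(x+t/2)u(x+t)\bigr]_{t=0}$. On $x>0$ we have $\tau_\eta B=\ee^{-\ii\phi}B\,\ee^{\ii\phi}$, where $\phi'=\eta$. Therefore
\[
(\tau_\eta B)u(x)=\sum_kD_t^k\bigl[E(x+t/2,t)\,b_k(x+t/2)\,u(x+t)\bigr]_{t=0},
\qquad E(z,t)=\ee^{\ii\phi(z+t/2)-\ii\phi(z-t/2)}.
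\]
The Taylor series of $E$ at $t=0$ is
\[
\sum_jE_j(z)(\ii t)^j=\exp\Bigl(\sum_{l\ge0}\frac{(-1)^l\eta^{(2l)}(z)}{4^l(2l+1)!}\,(\ii t)^{2l+1}\Bigr).
\]
For smooth $F$, the value of $D_t^k[(\ii t)^jF]$ at $t=0$ is $\frac{k!}{(k-j)!}D^{k-j}F(0)$ if $j\le k$, and is zero otherwise. So the Weyl symbol of $\tau_\eta B$ is $\sum_jE_j(x)\partial_\xi^jb$. The factor with $l=0$ acts as the translation $\xi\mapsto\xi+\eta$, and we obtain \eqref{eq:gauge}.
\end{proof}

The correction in \eqref{eq:gauge} starts with a third derivative in $\xi$. This is why a cluster of two roots does no harm.

\begin{proposition}\label{pro:compare}
If $\eta\in\cP$ is not critical for $b$, it occurs equally often among the frequencies of $B$ and among $[\xi_1],\dots,[\xi_m]$.
\end{proposition}
\begin{proof}
Put $\zeta_j=\xi_j-\eta$ and
\[
g=b(x,\xi+\eta)=\prod_j(\xi-\zeta_j)=\sum_kg_k\xi^k.
\]
Let $a_j=\max\{0,1+\deg\zeta_j\}$, numbered so that $a_1\le\dots\le a_m$. The number $q$ of indices with $a_j=0$ is the multiplicity of $\eta$ among the $[\xi_j]$. Put $w=a_1+\dots+a_m-m$. Up to sign, $g_k$ is the elementary symmetric function of degree $m-k$ in the $\zeta_j$. Hence
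\begin{equation}\label{eq:gk}
\deg g_k-k\le w-(a_1+\dots+a_k).
\end{equation}
Equality holds for $k=q$, because $\zeta_{q+1}\cdots\zeta_m$ is then the only product of maximal degree. Thus $w_{-1}(g)=w$ and $k_{-1}(g)=q$.

Let $\tilde g$ be the Weyl symbol of $\tau_\eta B$. By Proposition \ref{pro:freq}(B), we must prove $k_{-1}(\tilde g)=q$. If $\eta$ is affine, then $\tilde g=g$ by \eqref{eq:gauge}.

Otherwise put $\rho=1+r(\eta)>0$. Since $\eta$ is not critical,
\begin{equation}\label{eq:third}
a_j\ge\rho\qquad\text{for $j\ge3$}.
\end{equation}
Two derivatives remove the affine terms of $\eta$, so $\deg\eta^{(2l)}\le\rho-(2l+1)$ for $l\ge1$. By \eqref{eq:gauge},
\[
\tilde g=g+\sum_{k\ge3}e_k\partial_\xi^kg,
\]
where $e_k$ is a linear combination of products $\eta^{(2l_1)}\cdots\eta^{(2l_h)}$ with all $l_i\ge1$ and $\sum(2l_i+1)=k$. Here $h\le k/3\le k-2$, so
\[
\deg e_k\le(k-2)\rho-k.
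\]
The coefficient of $\xi^j$ in $e_k\partial_\xi^kg$ is a constant times $e_kg_{j+k}$, with $j+k\le m$. By \eqref{eq:gk} and \eqref{eq:third},
\[
\deg(e_kg_{j+k})-j\le(k-2)\rho+w-a_1-(j+k-2)\rho=w-a_1-j\rho.
\]
If $q=0$, then $a_1>0$, and every term of $\tilde g-g$ has weight less than $w$. If $q\ge1$, every term has weight at most $w$, and the terms with $j\ge1$ have weight less than $w$. In both cases the coefficient of $\xi^q$ in $\tilde g$ attains the maximal weight $w$, and no later coefficient does. So $k_{-1}(\tilde g)=q$.
\end{proof}

\begin{lemma}\label{lem:six}
If some $\eta\in\cP$ is critical for $b$, then $m\ge6$.
\end{lemma}
\begin{proof}
The automorphism $\omega$ permutes the roots of $b$, with their multiplicities. It carries three roots with $\deg(\xi_j-\eta)<r(\eta)$ to three roots with $\deg(\xi_j-\omega\eta)<r(\eta)$. Since $r(\eta)\notin\Z$, we have $\deg(\omega\eta-\eta)=r(\eta)$. So no root satisfies both inequalities.
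\end{proof}

\section{Asymptotic behavior of the solutions of $Bu=f$}\label{sec:asymp}

This section adapts classical asymptotic integration to $\cS$ and $\cS'$. Fix a smooth $\psi$ equal to $0$ for $x\le2$ and to $1$ for $x\ge3$. A smooth function $v$ on $[1,\infty)$ is \emph{rapidly decreasing} if $\psi v\in\cS$. It is \emph{temperate} if $\psi v\in\cS'$, and \emph{moderate} if each of its derivatives has at most polynomial growth. Differentiation, and multiplication by moderate functions, preserve all three classes.

\begin{lemma}\label{lem:first}
Let $\eta\in\cP$ and $\phi(x)=\int_0^x\eta(t)\dd t$.
\begin{enumerate}
\item If $\eta$ is recessive, $\ee^{\ii\phi}$ is rapidly decreasing. If $\eta$ is real, $\ee^{\ii\phi}$ is moderate but not rapidly decreasing. If $\eta$ is dominant, $\ee^{\ii\phi}$ is not temperate.
\item For every rapidly decreasing $f$, the equation $(D-\eta)v=f$ has a rapidly decreasing solution.
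\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma=\Im\phi$. If $\eta$ is real, $\sigma=0$. Otherwise $\sigma$ is eventually monotone and $\sigma\sim cx^\rho$ with $\rho>0$. Here $c>0$ if $\eta$ is recessive, and $c<0$ if it is dominant. This gives the first two assertions of (A).

If $\eta$ is dominant, then $\psi\ee^{-\ii\phi}\in\cS$. Take $0\le\psi_0\in C_c^\infty(\R)$ equal to $1$ near $0$. The test functions $\psi\ee^{-\ii\phi}\psi_0(x/R)$, $R\ge1$, are bounded in $\cS$, but their integrals against $\psi\ee^{\ii\phi}$ tend to infinity. So $\ee^{\ii\phi}$ is not temperate.

For (B) take
\[
v(x)=\ii\int_{x_0}^x\ee^{\ii\phi(x)-\ii\phi(t)}f(t)\dd t.
\]
If $\eta$ is real or dominant, choose $x_0=+\infty$. Then $\abs{v(x)}\le\int_x^\infty\abs f$ for large $x$. If $\eta$ is recessive, choose $x_0\ge1$ so that $\sigma$ increases on $[x_0,\infty)$. Splitting the integral at $x/2$ gives, for $x\ge2x_0$,
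\[
\abs{v(x)}\le\ee^{\sigma(x/2)-\sigma(x)}\int_{x_0}^\infty\abs f+\int_{x/2}^\infty\abs f.
\]
In both cases $v=\cO(x^{-M})$ for every $M$. The equation gives the same bound for all derivatives.
\end{proof}

Let $\eta_j=[\theta_j]$, $\phi_j(x)=\int_0^x\eta_j$, and $\Gamma=\diag(\eta_1,\dots,\eta_m)$. With $\mathbf u=(u,Du,\dots,D^{m-1}u)^T$, the equation $Bu=f$ becomes
\begin{equation}\label{eq:system}
D\mathbf u=C\mathbf u+(0,\dots,0,f)^T,
\end{equation}
where the companion matrix $C$ has polynomial entries.

We use the following case of Levinson's theorem \cite[Theorem 1.3.1]{Eastham}. Let $\Lambda$ and $R$ be continuous matrices on $[1,\infty)$, with $\Lambda$ diagonal and $R$ integrable. Assume that none of the functions $\Im(\Lambda_{jj}-\Lambda_{kk})$ changes sign for large $x$. Then $DZ=(\Lambda+R)Z$ has a fundamental matrix of the form $(I+o(1))\exp(\ii\int_1^x\Lambda)$.

\begin{proposition}\label{pro:diag}
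There is an invertible matrix $F$ on $[1,\infty)$ such that $F$ and $F^{-1}$ have moderate entries and $DF=CF-F\Gamma$.
\end{proposition}
\begin{proof}
Put $L_0=1$, $L_j=(D-\theta_j)L_{j-1}$ and $M_j=x^{2j}L_{j-1}$, for $1\le j\le m$. In $K[D]$ we have
\[
DM_j=(\theta_j-2\ii jx^{-1})M_j+x^{2j}L_j.
\]
The last term is $x^{-2}M_{j+1}$ for $j<m$, and $x^{2m}B$ for $j=m$. Let $\hat T$ be the matrix over $K$ whose $j$-th row lists the coefficients of $M_j$ in the basis $1,D,\dots,D^{m-1}$. It is lower triangular, with diagonal entries $x^{2j}$. Reducing the preceding identities modulo $KB$ gives
\begin{equation}\label{eq:formal}
(D\hat T+\hat TC)\hat T^{-1}=\diag(\theta_j-2\ii jx^{-1})+x^{-2}J,
\end{equation}
where $J$ has ones just above the diagonal and zeros elsewhere, and $D$ acts entrywise.

Let $T$ be obtained from $\hat T$ by deleting all terms of degree less than $-M$, with $M>0$. Since $T$ is triangular with the same diagonal, the entries of $T$ and $T^{-1}$ are finite sums of powers of $x$. Their degrees are bounded above independently of $M$. Moreover $T^{-1}-\hat T^{-1}=T^{-1}(\hat T-T)\hat T^{-1}$. So, for large $M$, replacing $\hat T$ by $T$ changes the left side of \eqref{eq:formal} only by terms of degree at most $-2$. We obtain an identity between functions on $[1,\infty)$,
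\[
(DT+TC)T^{-1}=\Lambda+R,\qquad R=\cO(x^{-2}),
\]
where $\Lambda=\Gamma+\cO(x^{-1})$ is diagonal and its entries are finite sums of powers of $x$.

A real finite sum of powers does not change sign for large $x$, so Levinson's theorem applies to the system satisfied by $Z=T\mathbf u$. Thus $D\mathbf u=C\mathbf u$ has the fundamental matrix
\[
T^{-1}(I+o(1))\exp\Bigl(\ii\int_1^x\Lambda\Bigr)=F\diag(\ee^{\ii\phi_1},\dots,\ee^{\ii\phi_m}),
\]
where the equality defines $F$. Since $\int_1^x(\Lambda-\Gamma)=\cO(\log x)$, both $F$ and $F^{-1}$ have polynomial growth. Differentiation gives $DF=CF-F\Gamma$. By induction all derivatives of $F$, and then of $F^{-1}$, have polynomial growth.
\end{proof}

\begin{proposition}\label{pro:solutions}
The equation $Bu=0$ has a basis of solutions $u_1,\dots,u_m$ such that $u_j\ee^{-\ii\phi_j}$ is moderate and the following hold on $[1,\infty)$.
\begin{enumerate}
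\item $\sum c_ju_j$ is rapidly decreasing if and only if $c_j=0$ whenever $\eta_j$ is not recessive.
\item $\sum c_ju_j$ is temperate if and only if $c_j=0$ whenever $\eta_j$ is dominant. In that case it is moderate.
\item If $u$ is smooth and $Bu$ is rapidly decreasing, then $u=v+\sum c_ju_j$ with $v$ rapidly decreasing.
\end{enumerate}
\end{proposition}
\begin{proof}
The substitution $\mathbf u=FV$ turns \eqref{eq:system} into the scalar equations
\[
(D-\eta_j)V_j=(F^{-1})_{jm}f,\qquad j=1,\dots,m.
\]
The function $u$ belongs to one of our three classes if and only if all components of $\mathbf u$ do. By Proposition \ref{pro:diag}, this happens if and only if all the $V_j$ do. Take $u_j=F_{1j}\ee^{\ii\phi_j}$ and apply Lemma \ref{lem:first}.
\end{proof}

\begin{proposition}\label{pro:index}
Let $\ell_\pm$ be the number of real frequencies of $B$ at $\pm\infty$. Then
\begin{align*}
\dim(\ker B\cap\cS)-\dim\ker B^*&=d_++d_--m,\\
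\dim\ker B-\dim(\ker B^*\cap\cS)&=d_++d_--m+\ell_++\ell_-.
\end{align*}
In particular $\ell_+=\ell_-=0$ if $\ker B$ and $\ker B^*$ are contained in $\cS$.
\end{proposition}
\begin{proof}
Lagrange's identity reads $(Bu)\bar v-u\overline{B^*v}=D[u,v]$, where
\[
[u,v]=\sum_{k=1}^m\ \sum_{j+l=k-1}D^ju\ \overline{D^l(\bar\beta_kv)}.
\]
The coefficient of $D^ju\,\overline{D^lv}$ in $[u,v]$ is a polynomial. It equals $1$ for $j+l=m-1$ and $0$ for $j+l\ge m$. So $[u,v]$ is constant when $Bu=B^*v=0$, and it defines a non-degenerate pairing between the two $m$-dimensional spaces of solutions.

Let $\mathcal R_\pm\subset\mathcal T_\pm$ be the spaces of solutions of $Bu=0$ which are rapidly decreasing, respectively temperate, at $\pm\infty$. Define $\mathcal R_\pm^*\subset\mathcal T_\pm^*$ in the same way for $B^*$. By Propositions \ref{pro:solutions} and \ref{pro:freq}(C),
\[
\dim\mathcal R_\pm=d_\pm,\quad\dim\mathcal T_\pm=d_\pm+\ell_\pm,\quad
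\dim\mathcal R_\pm^*=m-d_\pm-\ell_\pm,\quad\dim\mathcal T_\pm^*=m-d_\pm.
\]
If one of $u,v$ is rapidly decreasing and the other is moderate at the same end, the constant $[u,v]$ is zero. Comparing dimensions, we get $\mathcal T_\pm^*=\mathcal R_\pm^\perp$ and $\mathcal R_\pm^*=\mathcal T_\pm^\perp$. Hence
\[
\ker B^*=(\mathcal R_++\mathcal R_-)^\perp,\qquad\ker B^*\cap\cS=(\mathcal T_++\mathcal T_-)^\perp.
\]
Since $\ker B\cap\cS=\mathcal R_+\cap\mathcal R_-$ and $\ker B=\mathcal T_+\cap\mathcal T_-$, both formulas follow.
\end{proof}

\end{document}
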